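\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathb{G}_m}
\renewcommand{\Gm}{\mathbb G_m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\We}{W_{\mathrm{We}}}
\newcommand{\Ni}{W_{\mathrm{Ni}}}
\newcommand{\Go}{W_{\mathrm{Go}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Kl}{Kl}
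\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks[1]

\title[Walsh transforms of the Welch and Niho functions]{The Walsh transforms of the Welch and Niho APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Welch and Niho monomials on $\F_{2^n}$, $n$ odd, were shown to be almost bent about 25 years ago, so their Walsh coefficients are $0$ and $\pm2^{(n+1)/2}$. The proofs are divisibility arguments, and it has remained open which of the three values is taken at a given point. We solve this problem, signs included, for both families and all odd $n$. For the Niho function, the answer is given by traces of explicit rational expressions. For the Welch function, it is read off from the number of roots of a linearized polynomial with five terms. As an application, we determine the duals of the bent functions associated with the two families.
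\end{abstract}
\maketitle

\section{Introduction}
The resistance of a block cipher to linear cryptanalysis is governed by the Walsh transforms of the vectorial Boolean functions it is built from. For a finite field $K$ of characteristic two, let $\psi_K(x)=(-1)^{\Tr_{K/\F_2}(x)}$.

\begin{definition}[Walsh transform and almost bent functions]
Let $L=\F_{2^n}$. The \emph{Walsh transform} of $F\colon L\to L$ is
\[
W_F(a,b)=\sum_{x\in L}\psi_L(aF(x)+bx).
\]
For odd $n$, the function $F$ is \emph{almost bent} (AB) if $W_F(a,b)\in\{0,\pm2^{(n+1)/2}\}$ whenever $a\neq0$.
\end{definition}

Every AB function is almost perfect nonlinear (APN), meaning that $F(x+u)+F(x)=v$ has at most two solutions if $u\ne0$. For a power permutation $x^d$, the numbers $W_F(a,1)-1$ are also the cross-correlations, shift by shift, of an $m$-sequence with its $d$-decimation.

Six infinite families of APN monomials are known. For four of them, individual Walsh coefficients have been reduced to quadratic forms or to elliptic curves, see Table~\ref{tab:known}. The latest of these is the Dobbertin family, treated by K\"olsch~\cite{Koelsch}. The other two are the Welch and Niho families, which go back to conjectures recorded in~\cite{Niho}. Dobbertin proved that they are APN~\cite{DobW,DobN}. Canteaut, Charpin and Dobbertin~\cite{CCD} (Welch) and Hollmann and Xiang~\cite{HX} (both) then showed that all Walsh coefficients are divisible by $2^{(n+1)/2}$, and deduced that the functions are AB. This tells us how often each value occurs, but not where. Budaghyan, Calderini, Carlet, Davidova and Kaleyski~\cite{BCCDK} point out that the precise values are unknown, apart from rare exceptions, and we know of no later determination. The purpose of this paper is to find them.

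\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Family & Exponent & $W_F(a,b)$ is given by & References\\
\midrule
Gold & $2^i+1$ & a quadratic form & \cite{LMW}\\
Kasami & $2^{2i}-2^i+1$ & a quadratic form & \cite{DD,LMW}\\
Inverse & $2^n-2$ & an elliptic curve & \cite{LW}\\
Dobbertin & $2^{4m}+2^{3m}+2^{2m}+2^m-1$, $n=5m$ & an elliptic curve & \cite{Koelsch}\\
Niho & $2^t+2^u-1$, $2u\equiv t\pmod n$ & Theorem~\ref{thm:niho} & \\
Welch & $2^t+3$ & Theorem~\ref{thm:welch} & \\
\bottomrule
\end{tabular}
\caption{The known APN monomials on $\F_{2^n}$ for $n=2t+1$. Here $\gcd(i,n)=1$.}
\label{tab:known}
\end{table}

Our strategy is that of~\cite{Koelsch}. There, the Walsh coefficient is viewed as one term in a sequence of exponential sums in several variables. The terms in which the variables become independent are computed directly, and the term of interest is then recovered from them. The last step amounts to extracting a fifth root, which is done in~\cite{Koelsch} with Dwork's theorem and a Dickson polynomial.

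Two things change in our setting. First, $n$ may be prime, so there is no subfield to work over, and we use a square root or a fourth root of the Frobenius map instead. Second, extracting roots of even order loses the sign that we are looking for. We therefore treat all points at once and use Schur's lemma.

\section{Notation and main results}
Throughout, $n$ is odd, $L=\F_{2^n}$, and $\Tr$ is the absolute trace of $L$. Let $\sigma$ and $\tau$ be the unique automorphisms of $L$ with
\[
x^{\sigma^4}=x^{\tau^2}=x^2\qquad\text{for all }x\in L.
\]
Multiplying the Welch exponent by $\tau$ gives $1+3\tau$, and multiplying the Niho exponent by $\sigma^2$ gives $1+\sigma-\sigma^2$. Both monomials permute $L$, and $W_F(a,b)=W_F(ac^d,bc)$ for $F(x)=x^d$ and $c\neq0$. So it is enough to determine
\[
\Ni(a)=\sum_{x\in L}\psi_L\bigl(ax^{1+\sigma-\sigma^2}+x\bigr),\qquad
\We(b)=\sum_{x\in L}\psi_L\bigl(x^{1+3\tau}+bx\bigr).
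\]
Here and below, all power maps on $L$ send $0$ to $0$. Using the Jacobi symbol, put
\[
c_n=\left(\frac2n\right)2^{(n+1)/2}.
\]

\begin{theorem}\label{thm:niho}
For $a\in L$, put
\[
\mu(a)=(1+a)^{1+\sigma^2-\sigma^3}\bigl(1+a+a^{\sigma^3}\bigr),\qquad
\eta(a)=a^{1+\sigma^3}(1+a)^\sigma .
\]
If $\Tr(\mu(a))=1$, then $\Ni(a)=0$. Otherwise $z+z^{\sigma^2}=\mu(a)$ has a solution $z\in L$, and for any such solution
\[
\Ni(a)=c_n\,\psi_L\bigl(\eta(a)+z^{1+\sigma}+z\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:welch}
For $b\in L$, let $2^{\kappa(b)}$ be the number of roots in $L$ of
\[
\Lambda_b(v)=v^{256}+b^{4\tau}v^{64}+b^4v^{16}+b^\tau v^4+v .
\]
Then $\kappa(b)\in\{0,1,2,4\}$, and
\[
\We(b)=\begin{cases}
c_n,&\kappa(b)\in\{0,4\},\\
0,&\kappa(b)=1,\\
-c_n,&\kappa(b)=2.
\end{cases}
\]
\end{theorem}

Both proofs take the AB property from~\cite{CCD,HX} as an input.

\section{Subfields, Gold sums and a first case}
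We will compare the Niho sum with the sum attached to an AB Gold function,
\[
\Go(\lambda)=\sum_{x\in L}\psi_L(x^{1+\sigma}+\lambda x).
\]
The following congruence argument is standard, compare~\cite{LMW}. It allows us to enlarge $L$ whenever this is convenient.

\begin{lemma}\label{lem:subfield}
Let $W$ be one of $\Go,\Ni,\We$, and let $a\in L$. Then $W(a)/c_n$ does not change if $L$ is replaced by an extension of odd degree. In particular, $W(1)=c_n$.
\end{lemma}
\begin{proof}
We may assume that the degree is a prime $p$. The automorphisms $\sigma,\tau$ of the extension restrict to those of $L$. The Galois group permutes the terms of the larger sum, so the two sums are congruent modulo $p$. Moreover,
\[
c_{pn}/c_n=\left(\frac2p\right)2^{n(p-1)/2}\equiv1\pmod p
\]
by Euler's criterion. The two quotients therefore agree modulo $p$, and both lie in $\{0,\pm1\}$. The last claim is clear for $n=1$.
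\end{proof}

If $\Tr(\lambda)=0$, the substitution $x\mapsto x+1$ shows that $\Go(\lambda)=0$. Otherwise $\lambda=1+z+z^{\sigma^2}$ for some $z\in L$, and $x\mapsto x+z^\sigma$ gives $\Go(\lambda)=\psi_L(z^{1+\sigma}+z)\Go(1)$. Hence Theorem~\ref{thm:niho} is equivalent to
\begin{equation}\label{eq:goal}
\Ni(a)=V(a),\qquad\text{where } V(a)=\psi_L(\eta(a))\,\Go(1+\mu(a)).
\end{equation}

\begin{lemma}\label{lem:small}
Eq.~\eqref{eq:goal} holds for $a\in\F_2$. If $3\mid n$, it holds for all $a\in\F_8$, and $V$ is not constant on $\F_8\setminus\F_2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:subfield} we may take $n=3$. Then $\sigma=2$, so $1+\mu(a)=a^4$ and $\eta(a)=a^2+a^4$. Thus $V(a)=\sum_x\psi_L(x^3+ax)$, which vanishes exactly when $\Tr(a)=0$. On the other hand, $\Ni(a)=\sum_x\psi_L(x^6+ax)=V(a)$.
\end{proof}

\section{Relating the Walsh transform to sums in several variables}\label{sec:unfold}
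Let $k\in\{2,4\}$, and consider the endomorphism
\[
\phi(x_0,\dots,x_{k-1})=(x_1,\dots,x_{k-1},x_0^2)
\]
of $\A^k$. Its $k$th power is the Frobenius map over $\F_2$. For a rational function $g$ over $\F_2$, write $g_i=g\circ\phi^i$, so that $g_{i+k}=g_i^2$.

The fixed points of $\phi^r$ depend on $r$ modulo $k$. If $r=km$, they form $K^k$ with $K=\F_{2^m}$. If $r=n$ is odd, they are the points
\[
(x,x^\tau)\quad(k=2),\qquad (x,x^\sigma,x^{\sigma^2},x^{\sigma^3})\quad(k=4),\qquad x\in L.
\]
Indeed, if $jk\equiv1\pmod n$, then $x_{i+1}=x_{i+jk}=x_i^{2^j}$. We identify these points with the elements of $L$. For a fixed point $b$ of $\phi^r$, put
\[
S_r(g,b)=\sum_{\phi^r(x)=x}(-1)^{\sum_{i<r}(g_i(x)+b_ix_i)},
\]
where $x$ is restricted to $\Gm^k$ if $g$ is a Laurent monomial with a denominator. Then
\begin{equation}\label{eq:two-cases}
S_n(g,b)=\sum_{x}\psi_L(g(x)+bx),\qquad
S_{km}(g,b)=\sum_{x}\psi_K\Bigl(\sum_{i<k}(g_i(x)+b_ix_i)\Bigr).
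\end{equation}
In the first sum $x$ runs over $L$ or $L^\times$, and in the second over $K^k$ or $(K^\times)^k$. The choices $g=x_0x_1$ and $g=x_0x_1/x_2$ for $k=4$, and $g=x_0x_1^3$ for $k=2$, give the Gold, Niho and Welch sums. Treating conjugates as independent variables is also the idea behind Dobbertin's proofs in~\cite{DobW,DobN}.

The two cases of Eq.~\eqref{eq:two-cases} are linked by the following trace formula, which replaces Dwork's theorem. It is familiar from the theory of Suzuki and Ree groups~\cite{DL}, and we include a short proof. Cohomology and sheaves are $\ell$-adic for an odd prime $\ell$.

\begin{lemma}\label{lem:trace}
Let $X$ be a variety over a finite field, and let $f$ be an endomorphism of $X$ such that $f^k$ is the Frobenius map. Then the number of geometric fixed points of $f$ is $\sum_i(-1)^i\tr(f\mid H^i_c(X))$.
\end{lemma}
\begin{proof}
The map $f$ is finite. By Fujiwara's theorem~\cite{Fujiwara}, the formula holds for the composite of $f$ with any sufficiently high power of Frobenius, hence for $f^p$ with any large prime $p\equiv1\pmod k$. The eigenvalues of $f$ are algebraic integers, since their $k$th powers are. Let $p$ split completely in the field generated by these eigenvalues and the $k$th roots of unity. Then each side of the formula for $f^p$ is congruent, modulo every prime above $p$, to the same side for $f$. There are infinitely many such $p$, so the two sides for $f$ are equal.
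\end{proof}

Let $\cL_g$ be the rank one sheaf defined by the double cover $y^2+y=\sum_{i<k}g_i$. The map $\phi$ lifts to this cover by $y\mapsto y+g$, and the $k$th power of the lift is again Frobenius. This gives a \emph{$\phi$-structure} on $\cL_g$, that is, an isomorphism $\phi^*\cL_g\cong\cL_g$. The Fourier transform $\FT$ on $\A^k$ has kernel $\cL_{b_0x_0}$, so it preserves $\phi$-structures. Applying Lemma~\ref{lem:trace} to the double cover and to its base, we get
\begin{equation}\label{eq:stalk}
S_r(g,b)=\tr\bigl(\phi^r\mid\FT(\cL_g)_b\bigr).
\end{equation}
Here $\cL_g$ is extended by zero if it is defined on $\Gm^k$, and traces on complexes are alternating sums. Since $k$ is even, shifts by $k$ do not affect traces, and we omit them.

We will use three standard facts. Composition factors and irreducibility always refer to $\overline\F_2$.
\begin{enumerate}
\item[(F1)] $\FT$ is an exact equivalence of the category of perverse sheaves on $\A^k$. It sends the sheaf $\cL_g$ of a polynomial $g$ to a pure complex of weight $k$~\cite[\S\S1.2--1.3]{Laumon}.
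\item[(F2)] Complexes with the same Frobenius traces over all extensions of a finite field have the same class in the Grothendieck group~\cite[Th\'eor\`eme~1.1.2]{Laumon}. The class of a perverse sheaf determines its composition factors.
\item[(F3)] Let $\cG,\cP$ be lisse on a smooth, geometrically connected variety $U$ of dimension $k$. Let $\cG$ be pure of weight $w$ and $\cP$ mixed of weights at most $w$, with trace functions $t_\cG,t_\cP$. Then $\limsup_q q^{-k-w}\sum_{U(\F_q)}|t_\cG|^2$ is the sum of the squared multiplicities of the composition factors of $\cG$. If $\cG$ and $\cP$ have no common composition factor, then $\sum_{U(\F_q)}t_\cP\overline{t_\cG}=O(q^{k+w-1/2})$. Both statements follow from~\cite[3.3.1, 3.4.1]{Deligne}.
\end{enumerate}

\section{The Niho sum in the case $4\mid r$}\label{sec:split}
In this section $k=4$, $K=\F_q$ is any finite field of characteristic two, and $\psi=\psi_K$. For $a=(a_0,\dots,a_3)\in K^4$, put
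\[
T(a)=\sum_{x\in(K^\times)^4}\psi\Bigl(x_0+x_1+x_2+x_3+a_0\frac{x_0x_1}{x_2}+a_1\frac{x_1x_2}{x_3}+a_2\frac{x_2x_3}{x_0^2}+a_3\frac{x_3x_0^2}{x_1^2}\Bigr).
\]
The corresponding Gold sum is easy to evaluate. Summing over $x_2$ and $x_0$ forces $x_3=x_1+\lambda_2=(x_1+\lambda_0)^2$, so
\begin{equation}\label{eq:gold-split}
\begin{aligned}
T_{\mathrm{Go}}(\lambda)&=\sum_{x\in K^4}\psi\Bigl(x_0x_1+x_1x_2+x_2x_3+x_3x_0^2+\sum_i\lambda_ix_i\Bigr)\\
&=q^2\sum_{\substack{x\in K\\x^2+x=\lambda_0^2+\lambda_2}}\psi\bigl((\lambda_1+\lambda_3)x+\lambda_2\lambda_3\bigr).
\end{aligned}
\end{equation}
Put $s_i=1+a_i$. The functions $\mu$ and $\eta$ correspond to $\mu_0$ and $\eta_0$ in the list
\begin{align*}
\mu_0&=s_0s_2(1+a_0/s_3),&\mu_1&=s_1s_3(1+a_1/s_0^2),&\eta_0&=a_0a_3s_1,&\eta_1&=a_0^2a_1s_2,\\
\mu_2&=s_0^2s_2(1+a_2/s_1^2),&\mu_3&=s_1^2s_3(1+a_3/s_2^2),&\eta_2&=a_1^2a_2s_3,&\eta_3&=a_2^2a_3s_0^2 .
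\end{align*}
We also set
\[
N=a_0a_1a_3,\qquad P=1+N,\qquad R=1+a_1a_3,\qquad E=a_0+a_1s_3+a_0a_1^2a_3,
\]
and record the identities
\begin{equation}\label{eq:ids}
s_1+R=a_1s_3,\qquad s_0+P=a_0R,\qquad E=s_0R+s_1P=a_1s_3P+a_0R^2 .
\end{equation}
Call $a$ \emph{generic} if $PE\prod_ia_is_i\neq0$.

\begin{proposition}\label{prop:split}
Put $T^*(a)=\psi(\eta_0+\dots+\eta_3)\,T_{\mathrm{Go}}(1+\mu_0,\dots,1+\mu_3)$. Then, with an absolute implied constant,
\[
\sum_{a\in K^4\ \mathrm{generic}}|T(a)-T^*(a)|^2=O(q^7).
\]
\end{proposition}

The proof takes up the remainder of this section. Let $a$ be generic. The substitution
\[
(x_0,x_1,x_2,x_3)=(yuv,\ yv,\ yuv^2,\ ywu)
\]
is a bijection of $(K^\times)^4$. It turns the argument of $\psi$ into $yf_w(u,v)+a_2w$, where
\[
f_w(u,v)=Au^3+Bv^3+uv^2+uv+wu+v+a_0,\qquad A=a_3w,\quad B=a_1/w .
\]
Let $C_w$ be the projective cubic $f_w=0$, and let $n_w$ be its number of points in $(K^\times)^2$. Summing over $y$ gives
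\begin{equation}\label{eq:T-count}
T(a)=\sum_{w\in K^\times}\psi(a_2w)\bigl(qn_w-(q-1)^2\bigr).
\end{equation}

\subsubsection*{Counting the points on the cubic}
Write $\Kl(c)=\sum_{z\in K^\times}\psi(cz+1/z)$, and define $\Delta(w)=\Delta_0+\Delta_1w+\Delta_2w^2$ by
\[
\Delta_0=NP^3,\qquad\Delta_1=a_3s_0E,\qquad\Delta_2=a_3s_1^2s_3 .
\]
We claim that for all $w\in K^\times$,
\begin{equation}\label{eq:count}
n_w=q+\psi(N+w)\Kl(\Delta(w))+O(1).
\end{equation}

Choose $e$ with $Be^3=e+a_0$ in an extension $K'/K$ of degree $1$ or $3$. We project from the point $(0,e)$ of $C_w$. With $\rho=e^2+e+w$,
\[
f_w(mx,e+x)/x=(Am^3+m+B)x^2+(m+Be)x+(\rho m+Be^2+1).
\]
Put $t=m+Be$. If $C_w$ is smooth, it is therefore birational over $K'$ to
\[
y^2+y=\frac{(Am^3+m+B)(\rho m+Be^2+1)}{t^2}=h_4t^2+h_3t+h_2+\frac{h_1}t+\frac{h_0}{t^2},
\]
where
\begin{gather*}
h_4=A\rho,\qquad h_3=A(Be^2+1),\qquad h_2=N+\rho,\\
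h_1=s_1+BPe,\qquad h_0=B(P+Re)(s_0+s_1e).
\end{gather*}
These values give
\[
\frac{(h_4+h_3^2)(h_0+h_1^2)}{a_3}=\bigl(Re^2+Pe+s_3w\bigr)\bigl(a_1(s_1R+BP^2)e^2+a_1Ee+s_1^2w+a_1s_0P\bigr).
\]
After reduction by $a_1e^3=w(e+a_0)$, the coefficients of $e^2$, $e$ and $1$ on the right are
\begin{gather*}
ws_1R(s_1+R+a_1s_3)+a_1P\bigl(s_0R+E+(R+a_1s_3)P\bigr),\\
w\bigl(s_1P(s_1+R)+(R+a_1s_3)E+a_0s_1R^2\bigr)+a_1P^2(s_0+P+a_0R),\\
a_0a_1P^3+w\bigl(a_1s_0s_3P+a_0R(E+s_1P)\bigr)+s_1^2s_3w^2 .
\end{gather*}
By Eq.~\eqref{eq:ids}, the first two vanish and the third is $\Delta(w)/a_3$. So $(h_4+h_3^2)(h_0+h_1^2)=\Delta(w)$.

If $C_w$ is smooth, it has genus one, so both factors are nonzero. In this case $C_w$ is isomorphic over $K'$ to the smooth model of
\[
y^2+y=t+\sqrt{\Delta(w)}/t+N+w .
\]
This is an ordinary elliptic curve with $q+1+\psi(N+w)\Kl(\Delta(w))$ points over $K$. The curve $C_w$ has a $K$-point by the Hasse--Weil bound. An ordinary elliptic curve in characteristic two has automorphism group $\{\pm1\}$, and $[K':K]$ is odd, so the two curves are isomorphic over $K$. This proves Eq.~\eqref{eq:count} for smooth $C_w$.

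It remains to see that a singular $C_w$ is absolutely irreducible and has $\Delta(w)=0$, since then $n_w=q+O(1)$ and $\Kl(\Delta(w))=-1$. With homogenizing variable $z$, the partial derivatives are
\[
Au^2+v^2+vz+wz^2,\qquad Bv^2+uz+z^2,\qquad a_0z^2+uv .
\]
At a singular point we may take $z=1$. Then $u=a_0/v$ and $w(v+a_0)=a_1v^3$, and the first equation becomes $s_1v^2+s_0v+a_0P=0$. So all the curves $C_w$ with $w\in\overline\F_2^\times$ together have at most two singular points. On the other hand, $\Delta$ has two distinct nonzero roots, and both give singular curves by the previous paragraph. Hence these are the only singular $C_w$, and each has exactly one singular point. This point is a node, because $\partial^2f_w/\partial u\partial v=1$. A cubic whose only singularity is one node is irreducible, and Eq.~\eqref{eq:count} follows.

\subsubsection*{Summing over $w$}
Put
\[
T'(a)=q\sum_{w\in K}\psi(s_2w+N)\Kl(\Delta(w)).
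\]
By Eqs.~\eqref{eq:T-count} and~\eqref{eq:count}, we have $T(a)-T'(a)=q\sum_{w\in K}\psi(a_2w)\varepsilon_w$, where $\varepsilon_w$ does not depend on $a_2$. Here $\varepsilon_w=O(1)$ for $w\ne0$, and $\varepsilon_0=O(\sqrt q)$. Parseval's identity in $a_2$ gives $\sum_{a\ \mathrm{generic}}|T(a)-T'(a)|^2=O(q^7)$. So it suffices to prove $T'(a)=T^*(a)$.

Expand the Kloosterman sum, substitute $z=\Delta_2\xi^2/\Delta_1^2$, and sum over $w$. This gives
\begin{equation}\label{eq:two-terms}
T'(a)=q^2\sum_{\substack{\xi\in K\\\xi^2+\xi=\chi}}\psi(\Pi),\qquad
\chi=\frac{s_0s_2E}{s_1^2s_3},\qquad \Pi=N+\Delta_0z+\frac1z .
\end{equation}

\subsubsection*{Comparing with the Gold sum}
Put $\lambda_i=1+\mu_i$ and
\[
\theta=\mu_0+\frac{s_0s_2}{s_1}=\frac{s_0s_2M}{s_1s_3},\qquad M=a_1s_3+a_0s_1 .
\]
Then
\[
\theta^2+\theta+\lambda_0^2+\lambda_2=s_0s_2\Bigl(a_0+\frac{a_0}{s_3}+\frac{s_0+s_1}{s_1^2}\Bigr)=\chi .
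\]
So $x=\xi+\theta$ matches the terms of Eq.~\eqref{eq:two-terms} with those of Eq.~\eqref{eq:gold-split}. Write $\equiv$ for equality of absolute traces. We have to show that
\begin{equation}\label{eq:phase}
\Pi+(\mu_1+\mu_3)(\xi+\theta)+\lambda_2\lambda_3\equiv\eta_0+\eta_1+\eta_2+\eta_3 .
\end{equation}

First we make $\Pi$ linear in $\xi$. The element $\zeta=s_1\xi/(s_0E)$ satisfies $s_0E\zeta^2=s_1\zeta+s_2/s_3$. By Eq.~\eqref{eq:ids},
\[
\Delta_0z=a_0a_1s_3P^3\zeta^2=(a_0RP\zeta)^2+a_0P^2E\zeta^2\equiv\frac{a_0s_1P}{s_0^2}\,\xi+\frac{a_0s_2P^2}{s_0s_3}.
\]
Also $1/z=\Delta_2(\xi+1)/s_2^2+\Delta_1/s_2$. Since
\[
\mu_1+\mu_3=\frac{a_0^2a_1s_1s_3}{s_0^2}+\frac{\Delta_2}{s_2^2},
\]
the total coefficient of $\xi$ is $\mu_1+\mu_3+h+h^2$, where $h=a_0s_1/s_0$. Now
\[
(h+h^2)\xi\equiv h^2\chi=\frac{a_0^2s_2E}{s_0s_3},\qquad P^2+a_0E=s_0^2+a_0a_1s_3P .
\]
Using $a_0s_0s_2/s_3=\mu_0+s_0s_2$ and $\Delta_2/s_2^2=\mu_3+s_1^2s_3$, we obtain
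\[
\Pi\equiv(\mu_1+\mu_3)\xi+\mu_0+\mu_3+N+s_0s_2+s_1^2s_3+\frac{a_0^2a_1s_2P}{s_0}+\frac{a_3s_0E}{s_2}.
\]
We have $\mu_0+\mu_2\equiv x^2+x\equiv0$. So the left side of Eq.~\eqref{eq:phase} has the same trace as
\[
1+N+s_0s_2+s_1^2s_3+\frac{a_0^2a_1s_2(P+M)}{s_0}+\frac{a_3s_0(E+s_1M)}{s_2}+\mu_2\mu_3 .
\]
Here
\[
P+M=s_0(1+a_1s_3),\qquad E+s_1M=a_1^2s_0s_3,\qquad \mu_2\mu_3=\frac{s_0^2s_3(a_1^2+s_2)(s_2^2+a_3)}{s_2}.
\]
The denominators cancel, and what is left is
\begin{multline*}
1+N+s_0s_2+s_1^2s_3+a_0^2a_1s_2(1+a_1s_3)+s_0^2s_3(a_1^2s_2+s_2^2+a_3)\\
=\eta_0+\eta_1+\eta_2+\eta_3+s_0(a_2+s_3)+s_0^2(a_2+s_3)^2 .
\end{multline*}
This proves Eq.~\eqref{eq:phase}, and with it Proposition~\ref{prop:split}.\qed

\section{Returning to odd $r$}
We keep $k=4$ and take $g=x_0x_1/x_2$. The equations $a_i=b_{i+2}/(b_ib_{i+1})$, with $b_{i+4}=b_i^2$, define an isogeny $b\mapsto a$ of $\Gm^4$ of degree $9$ that commutes with $\phi$. On $L^\times$ it is the bijection $b\mapsto b^{-(1+\sigma-\sigma^2)}$. Substituting $x_i\mapsto x_i/b_i$ in Eq.~\eqref{eq:two-cases} gives
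\[
S_{4m}(g,b)=T(a),\qquad S_n(g,b)=\Ni(a)-1 .
\]

\begin{proposition}\label{prop:descent}
For every odd $n$ there are constants $\alpha_n,\nu_n$ such that $\Ni(a)=\alpha_nV(a)+\nu_n$ for all $a\in L\setminus\F_2$.
\end{proposition}
\begin{proof}
Let $j\colon\Gm^4\to\A^4$ be the inclusion, and let $D$ be the union of the four coordinate hyperplanes. The perverse sheaf $j_!\cL_g$ surjects onto the simple perverse sheaf $j_{!*}\cL_g$, with kernel $\cN$ supported on $D$. By (F1), we get an exact sequence compatible with $\phi$-structures,
\[
0\to\FT(\cN)\to\cP\to\cH\to0,\qquad\cP=\FT(j_!\cL_g),\quad\cH=\FT(j_{!*}\cL_g),
\]
in which $\cH$ is simple.

Let $U\subset\Gm^4$ be the open set of those $b$ for which all $a_i\ne1$. The map $\lambda=(1+\mu_i)_i\colon U\to\A^4$ commutes with $\phi$. By Eq.~\eqref{eq:gold-split}, (F1) and (F2), the sheaf $\FT(\cL_{x_0x_1})$ is lisse of rank two and pure of weight $4$. The same therefore holds for
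\[
\cG=\cL_{\eta_0}\otimes\lambda^*\FT(\cL_{x_0x_1}).
\]
This sheaf has a $\phi$-structure. By Eq.~\eqref{eq:stalk}, the trace of $\phi^r$ on $\cG_b$ is $T^*(a)$ for $4\mid r$, and $V(a)$ for $r=n$.

We show that $\cH|_U\cong\cG$. Choose a dense open subset $U'\subset U$ on which $a$ is generic and $\cP$ is lisse. There $\cP$ is mixed of weights at most $4$, and its trace function is $T(a)$. Parseval's identity gives $\sum_{b\in K^4}S_{4m}(g,b)^2\le q^8$. Hence, by Proposition~\ref{prop:split} and the Cauchy--Schwarz inequality,
\[
\sum_{U'(K)}T^*(a)^2\le q^8+O(q^{15/2}),\qquad
\sum_{U'(K)}T(a)T^*(a)=\sum_{U'(K)}T^*(a)^2+O(q^{15/2}).
\]
By (F3), the first estimate shows that $\cG$ is irreducible, and the second shows that it is a composition factor of $\cP$ on $U'$.

So the middle extension of $\cG$ is either $\cH$ or the Fourier transform of a composition factor of $\cN$. In the second case, that factor is $\phi$-invariant, and so is its support. This support is irreducible, so it lies in one coordinate hyperplane, and then in all four. But the Fourier transform of a simple sheaf supported at the origin has rank one. Thus $\cH|_U\cong\cG$. By Schur's lemma, the two $\phi$-structures differ by a scalar $\alpha$. Hence $\tr(\phi^n\mid\cH_b)=\alpha^nV(a)$ for $b\in L\setminus\F_2$.

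Finally, $\FT(\cN)_b$ is the compactly supported cohomology of $D$ with coefficients in $\cN\otimes\cL_{b_0x_0}$. Stratify $D$ according to which coordinates vanish, and filter by the dimension of the strata. Since $n$ is odd, $\phi^n$ permutes the hyperplanes cyclically, so it preserves no stratum except the origin. The trace of $\phi^n$ on $\FT(\cN)_b$ therefore equals its trace on the stalk $\cN_0$, which is independent of $b$. Now apply Eq.~\eqref{eq:stalk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:niho}]
By Lemma~\ref{lem:subfield}, it suffices to prove Eq.~\eqref{eq:goal} when $3\mid n$. Evaluate Proposition~\ref{prop:descent} on $\F_8\setminus\F_2$. Lemma~\ref{lem:small} gives $\alpha_n=1$ and $\nu_n=0$, and it also covers $a\in\F_2$.
\end{proof}

\section{The Welch sum and the group $\Sp_4(4)$}
Now let $k=2$ and $g=x_0x_1^3$, and put $\cH=\FT(\cL_g)$. By (F1), this is a simple perverse sheaf, pure of weight $2$. This time the sums with even $r$ do not reduce to a Gold sum. Instead, they become constant on a Galois cover of the plane. Covers of this type go back to Deligne and Lusztig~\cite{DL}. See Gross~\cite{Gross} for their use in constructing local systems with finite monodromy.

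\subsection{The cover}
Let $G=\Sp_4$ over $\overline\F_2$, for the form $\langle v,v'\rangle=\sum_{i=1}^4v_iv'_{5-i}$. Write $h^{(s)}$ for the entrywise $s$th power of a matrix or vector $h$. With $m(t)=\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$, put
\[
\mathsf a(t)=\diag(m(t),m(t)),\qquad\mathsf b(t)=\diag(1,m(t),1).
\]
These matrices lie in the $\mathrm{SL}_2$ subgroups of the short and the long simple root. The special isogeny $\iota$ of $G$~\cite[\S10, Theorem~28]{Steinberg} satisfies
\[
\iota^2(h)=h^{(2)},\qquad\iota(\mathsf b(t))=\mathsf a(t),\qquad\iota(\mathsf a(t))=\mathsf b(t^2).
\]
For $b=(b_0,b_1)$, put
\[
M_b=\mathsf b(b_0)\mathsf a(b_1)=\begin{pmatrix}b_1&1&0&0\\b_0&0&b_1&1\\1&0&0&0\\0&0&1&0\end{pmatrix},\qquad
Z=\{(b,h)\in\A^2\times G:h^{(4)}=hM_b\}.
\]
By Lang's theorem, $Z\to\A^2$ is an \'etale torsor under $\Gamma=\Sp_4(4)$, which acts on $h$ from the left.

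We lift $\phi$ to $Z$ by $h\mapsto h'=\iota^3(h)\mathsf b(b_1)^{-1}$. Then $\iota(h')=h\,\mathsf b(b_0)$, so
\[
\iota^4(h')=\iota^3(h)\mathsf a(b_0^2)=h'M_{\phi(b)},\qquad \iota^3(h')\mathsf b(b_0^2)^{-1}=h^{(2)}.
\]
Thus the lift maps $Z$ to itself, and its square is Frobenius. For $\gamma\in\Gamma$ we have $\phi\circ\gamma=\iota^3(\gamma)\circ\phi$.

\begin{lemma}\label{lem:connected}
The surface $Z$ is geometrically connected.
\end{lemma}
\begin{proof}
The argument is a small case of the theory of Steinberg's cross-section~\cite{HL}. Let $\mathbf B=\mathbf T\mathbf U$ be the upper triangular Borel subgroup. The matrix $\dot c=M_0$ represents a Coxeter element $c$, and the matrices $M_b$ form the set $(\mathbf U\cap\dot c\,\mathbf U^-\dot c^{-1})\dot c$. So $(b,h)\mapsto h\mathbf B$ maps $Z$ to the Deligne--Lusztig surface
\[
X=\{h\mathbf B:h^{-1}h^{(4)}\in\mathbf B\dot c\,\mathbf B\}.
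\]
This surface is irreducible, since $c$ lies in no proper standard parabolic subgroup~\cite[Theorem~A$'$]{BR}. The finite abelian group $\mathbf T_c=\{t\in\mathbf T:t^{-1}\dot c\,t^{(4)}=\dot c\}$ acts on $Z$ by $h\mapsto ht$.

We claim that the nonempty fibres of $Z\to X$ are the orbits of $\mathbf T_c$. Suppose that $(b,h)$ and $(b',htu)$ lie in $Z$, with $t\in\mathbf T$ and $u\in\mathbf U$. The Bruhat decomposition gives $t\in\mathbf T_c$, so we may assume $t=1$. Then
\[
M_{b'}M_{b'}^{(4)}=u^{-1}M_bM_b^{(4)}u^{(16)}.
\]
Both $M_{b'}M_{b'}^{(4)}$ and $M_bM_b^{(4)}$ lie in $\mathbf U\dot c^2$, and $\dot c^2$ is antidiagonal. So $u^{(16)}$ is also lower triangular, and $u=1$.

Every component of $Z$ therefore dominates $X$, and $\mathbf T_c$ is transitive on the set of components. The action of $\Gamma$ on this set is also transitive, and it commutes with that of $\mathbf T_c$. A transitive abelian permutation group is its own centralizer, and $\Gamma$ is perfect. So $\Gamma$ acts trivially, and there is only one component.
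\end{proof}

\subsection{The calculation for even $r$}
\begin{proposition}\label{prop:constant}
The pullback of $\cH$ to $Z$ is geometrically constant.
\end{proposition}
\begin{proof}
The map $\pi(y,z)=(yz,y^5+z^5)$ from $\A^2$ to $\A^2$ is finite and flat. It pulls $g_0+g_1=x_0x_1^3+x_0^6x_1$ back to $yz^{16}+y^{16}z$. So $\cH$ is a direct summand of the perverse sheaf $\FT(\pi_*\pi^*\cL_g)$, whose trace function over $K=\F_q$ is
\[
\widetilde T(b)=\sum_{y,z\in K}\psi_K\bigl(yz^{16}+y^{16}z+b_0yz+b_1(y^5+z^5)\bigr).
\]
On the other hand,
\[
\langle v,M_bv^{(4)}\rangle=v_1v_3^4+v_2v_1^4+v_3(b_0v_1^4+b_1v_3^4+v_4^4)+v_4(b_1v_1^4+v_2^4).
\]
In the character sum of this expression, summing over $v_2$ forces $v_4=v_1^{16}$. With $y=v_1^4$ and $z=v_3$, we get
\[
\sum_{v\in K^4}\psi_K\bigl(\langle v,M_bv^{(4)}\rangle\bigr)=q\,\widetilde T(b).
\]
If $(b,h)\in Z(K)$, then $\langle v,M_bv^{(4)}\rangle=\langle hv,(hv)^{(4)}\rangle$. Hence $\widetilde T$ is constant on $Z(K)$, for every $K$.

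Pass to a finite field over which $Z$ has a point. The pullback of $\FT(\pi_*\pi^*\cL_g)$ then has the same traces as the geometrically constant complex given by its stalk at that point. By (F2), all its composition factors are constant. The pullback of the simple sheaf $\cH$ to a finite Galois cover is semisimple, so it is constant.
\end{proof}

\subsection{Reduction to five conjugacy classes}
Let $H=H^0(Z,\cH)$. By Lemma~\ref{lem:connected} and Proposition~\ref{prop:constant}, this space maps isomorphically to every stalk. It is an irreducible representation of $\Gamma$, and $\phi$ acts on it.

Let $b\in L$, and choose a point $(b,h)\in Z$ above $(b,b^\tau)$. There is a unique $\gamma\in\Gamma$ such that $\gamma\phi^n$ fixes $(b,h)$. The automorphism $\iota$ of $\Gamma$ has order $4$, and we put
\[
f_b=\gamma\,\iota^{3n}\in\Gamma\rtimes\langle\iota\rangle .
\]
This element is well defined up to conjugation by $\Gamma$. Over an extension of $L$ of odd degree $e$, it is replaced by $f_b^e$. By Eq.~\eqref{eq:stalk},
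\begin{equation}\label{eq:class-function}
\We(b)=\tr(\gamma\phi^n\mid H).
\end{equation}
So, for fixed $n$, the value $\We(b)$ depends only on the $\Gamma$-class of $f_b$.

Since $\phi^4$ commutes with $\Gamma$, it acts on $H$ as a scalar. This scalar has absolute value $4$, because $\cH$ is pure of weight $2$. The orthogonality relations therefore give
\begin{equation}\label{eq:mean-square}
\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}|\tr(\gamma\phi^n\mid H)|^2=2^n=\frac{c_n^2}2 .
\end{equation}

\begin{lemma}\label{lem:classes}
The coset $\Gamma\iota^{3n}$ consists of five $\Gamma$-classes. Their element orders, their proportions in the coset, and the value of $\kappa(b)$ when $f_b$ lies in the class, are as follows.
\[
\begin{array}{l|ccccc}
\text{order}&4&20&8&16&16\\\hline
\text{proportion}&1/20&1/5&1/4&1/4&1/4\\
\kappa(b)&4&0&2&1&1
\end{array}
\]
\end{lemma}
\begin{proof}
The equation $M_bv^{(4)}=v$ says that
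\[
v_3=v_1^4,\qquad v_4=v_1^{16},\qquad v_2=bv_1^4+b^\tau v_1^{16}+v_1^{64},\qquad\Lambda_b(v_1)=0 .
\]
So it has $2^{\kappa(b)}$ solutions in $L^4$. Its solutions over $\overline\F_2$ are the vectors $h^{-1}y$ with $y\in\F_4^4$. Write $f_b^2=\gamma'\iota^2$. Then $\gamma'h^{(2^n)}=h$, so $h^{-1}y$ lies in $L^4$ if and only if $\gamma'y^{(2)}=y$. Thus $2^{\kappa(b)}$ is the number of fixed vectors of the semilinear map $f_b^2$ on $\F_4^4$.

The elements of $\Gamma\iota^3$ are the inverses of those of $\Gamma\iota$, so it suffices to consider $f=\gamma\iota$. We use Shintani descent~\cite{DM}. By the Lang--Steinberg theorem, $\gamma=x^{-1}\iota(x)$ for some $x\in G$, and then $\delta=x\,\iota^4(x)^{-1}$ lies in $G^\iota$. The assignment $f\mapsto\delta$ induces a bijection from the $\Gamma$-classes in $\Gamma\iota$ to the conjugacy classes of $G^\iota$, and conjugation by $x$ identifies $C_\Gamma(f)$ with $C_{G^\iota}(\delta)$. Moreover, $f^4=x^{-1}\delta^{-1}x$, and $y\mapsto xy$ identifies the fixed vectors of $f^2$ in $\F_4^4$ with those of $\delta$ in $\F_2^4$.

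Now $G^\iota={}^2B_2(2)$ is the Frobenius group of order $20$. Its classes have element orders $1,5,2,4,4$ and centralizer orders $20,5,4,4,4$. An element of order $5$ identifies $\F_2^4$ with $\F_{16}$. By Hilbert's Theorem~90, we may assume that an element of order $4$ acts as a generator of the Galois group. The fixed spaces thus have dimensions $4,0,2,1,1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welch}]
We start with two examples. Over $\F_2$, we have $\kappa(1)=0$ and $\We(1)=c_1$. Over $\F_8$, let $\beta^3=\beta^2+1$. Here $\tau=4$, and for $v\in\F_8$,
\[
\Lambda_\beta(v)=(1+\beta^4)v^4+\beta^4v^2+(1+\beta^2)v=\beta^2\Tr(\beta v),
\]
so $\kappa(\beta)=2$. On $\F_8$ we have $\We(b)=\sum_x\psi_L(x^3+bx)$. This vanishes unless $b$ is $1$ or a conjugate of $\beta$. Since $\sum_b\We(b)=8$ and $\We(1)=c_3=-4$, we get $\We(\beta)=4=-c_3$.

Now let $b\in L$, and let $\kappa$ be the value of $\kappa(b)$ over $L$. By Lemma~\ref{lem:classes}, $\kappa\in\{0,1,2,4\}$. Pass to $\F_{2^{15n}}$. By Lemma~\ref{lem:subfield}, the normalized values $\We/c_n$ at $b$, $1$ and $\beta$ do not change. Over this field, $f_1$ has order $4$ and $f_\beta$ has order $8$. The element $f_b$ has order $4$ if $\kappa\in\{0,4\}$, order $8$ if $\kappa=2$, and order $16$ if $\kappa=1$. There is only one class of order $4$ and one of order $8$, so Eq.~\eqref{eq:class-function} settles the cases $\kappa\ne1$.

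Finally, suppose that $\kappa=1$ and $\We(b)\neq0$. By the AB property, the classes of $f_1$, $f_\beta$ and $f_b$ then contribute
\[
\Bigl(\frac1{20}+\frac14+\frac14\Bigr)c_{15n}^2>\frac{c_{15n}^2}2
\]
to the left side of Eq.~\eqref{eq:mean-square}. This contradiction shows that $\We(b)=0$.
\end{proof}

\section{The associated bent functions and their duals}
For $F\colon L\to L$, let $\gamma_F(u,v)=1$ if $u\ne0$ and $F(x+u)+F(x)=v$ has a solution, and let $\gamma_F(u,v)=0$ otherwise. Carlet, Charpin and Zinoviev~\cite{CCZ} showed that $\gamma_F$ is bent when $F$ is AB. Its dual $\gamma_F^*$ is defined by
\[
\sum_{u,v\in L}(-1)^{\gamma_F(u,v)}\psi_L(av+bu)=2^n(-1)^{\gamma_F^*(a,b)} .
\]
The functions $\gamma_F$ of the known AB families were studied in~\cite{BCH}. Our results give the duals for the Welch and Niho families.

\begin{corollary}
Let $F(x)=x^d$. In both cases below, $\gamma_F^*(a,b)=0$ if $ab=0$. For $ab\ne0$,
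\[
\gamma_F^*(a,b)=\begin{cases}
1+\Tr\bigl(\mu(ab^{-d})\bigr),&d=1+\sigma-\sigma^2,\\
1+\kappa(ba^{-1/d})\bmod2,&d=1+3\tau .
\end{cases}
\]
\end{corollary}
\begin{proof}
Since $F$ is APN, the sum defining the dual equals $2^n-W_F(a,b)^2$ for $(a,b)\ne(0,0)$, and it equals $2^n$ at $(0,0)$. So $\gamma_F^*(a,b)=1$ exactly when $(a,b)\neq(0,0)$ and $W_F(a,b)\ne0$. As $F$ is a permutation, this requires $ab\ne0$. Now apply Theorems~\ref{thm:niho} and~\ref{thm:welch}.
\end{proof}

\section*{Declaration of AI use}
The results and the text of this paper were produced by an AI system. No proof depends on machine computation.

\end{document}
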